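\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm, hyperref}
\usepackage[left=1in,top=1in,right=1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\counterwithin{equation}{section}

\title{A short proof that dense point-line arrangements in three dimensions contain cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Suk and Zeng showed that if $m$ points and $n$ lines in $\mathbb{R}^3$, with at most $\sqrt{n}$ lines in any plane, attain the Guth--Katz incidence bound up to a constant factor and $n^{1/2}\ll m\ll n$, then some $k$ of the points are in general position and pairwise joined by the lines. We give a short proof that quotes only polynomial partitioning and the graph removal lemma. It needs no incidence theorem, no flat points, and no same-type argument. We also correct the lower endpoint of the range of $m$ in the original statement, and extend the upper endpoint to $m=n$.
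\end{abstract}

\section{Introduction}\label{sec_intro}

Let $P$ be a set of $m$ points and $L$ a set of $n$ lines in $\mathbb{R}^d$. We call $(P,L)$ an \textit{arrangement} and write $I(P,L)$ for its set of \textit{incidences}, the pairs $(p,\ell)\in P\times L$ with $p\in\ell$. Szemer\'edi and Trotter \cite{ST} proved that
\begin{equation}\label{eq_st}
|I(P,L)| = O\left(m^{2/3}n^{2/3}+m+n\right).
\end{equation}
One of the first results on the arrangements that come close to this bound concerns cliques. A \textit{$k$-clique} is a set of $k$ points of $P$, every two of which are joined by a line of $L$. It is in \textit{general position} if no $d+1$ of its points lie in a hyperplane. Solymosi \cite{Sol} showed that $n$ points and $n$ lines in the plane with $cn^{4/3}$ incidences contain a $k$-clique in general position, once $n$ is large in terms of $k$ and $c$. See \cite{CSY,SZhou} for more recent work in this direction.

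In $\mathbb{R}^3$, when no plane contains more than $\sqrt n$ of the lines and $n^{1/2}\leq m\leq n^{3/2}$, Guth and Katz \cite{GK} improved \eqref{eq_st} to the sharp bound $O(m^{1/2}n^{3/4})$. Suk and Zeng \cite{SZ} found the counterpart of Solymosi's theorem for this bound, and our purpose is to give a simpler proof of it.

\begin{theorem}[Suk--Zeng]\label{main1}
Let $k\geq 4$ be an integer, let $c>0$, and let $A>(k-1)^2/c^2$. There is a $\delta=\delta(k,c,A)>0$ with the following property. Every arrangement of $m$ points and $n$ lines in $\mathbb{R}^3$ with $An^{1/2}\leq m\leq\delta n$, with more than $cm^{1/2}n^{3/4}$ incidences, and with at most $\sqrt n$ lines in any plane contains a $k$-clique in general position.
\end{theorem}

\noindent Theorem~1.2 of \cite{SZ} is stated for large $n$ with $A=1$, and in that form it is false for $c<1$. Indeed, take $m=\sqrt n$ points and $\sqrt n$ generic lines through each of them. There are $n=m^{1/2}n^{3/4}$ incidences, yet no two points are joined. The proof in \cite{SZ} tacitly assumes that $m/n^{1/2}$ is large, so that its partitioning polynomial has degree at least one. We show in Section~\ref{sec_remark} that, for small $c$, the threshold $(k-1)^2/c^2$ cannot be lowered.

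We also recover the counting version of the theorem (see Theorem~\ref{main} below) and the following consequence, which is Theorem~1.5 of \cite{SZ}. Here $P_t(L)$ is the set of all points that lie on at least $t$ lines of $L$.

\begin{theorem}[Suk--Zeng]\label{main2}
Fix $k\geq4$. Let $L$ consist of $n$ lines in $\mathbb{R}^3$, at most $\sqrt n$ in any plane, and let $n^{1/4}\log n\leq t\leq n^{1/2}/\log n$. If $(P_t(L),L)$ has no $k$-clique in general position, then $|P_t(L)|=o(n^{3/2}/t^2)$.
\end{theorem}

The outline of our proof is that of \cite{Sol} and \cite{SZ}: partition the points, find a cell with many collinear $k$-tuples, and deduce that this cell has many cliques. The proof in \cite{SZ}, the only earlier one we know, has two difficult steps, and we replace both.

The first is to bound the incidences on the partitioning surface. In \cite{SZ} this uses the theory of flat and critical lines, the bound \eqref{eq_st}, and the Guth--Katz bound itself. We observe that when $m\leq n$, the degree of the surface is smaller than the average number of lines through a point. A tangent plane at a typical point is then contained in the surface, which leads to a direct argument (Lemma~\ref{surface}).

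The second is to avoid coplanar quadruples. In \cite{SZ} this is done by applying \eqref{eq_st} again and then refining a regular partition by repeated ham-sandwich cuts, as in the same-type lemma of B\'ar\'any and Valtr \cite{BV}. We simply count the coplanar $4$-cliques, much as Solymosi counted degenerate triples in the plane. Regularity then enters only through the statement of the removal lemma. Both replacements rest on one elementary fact, Lemma~\ref{heavy}.

Section~\ref{sec_pre} states the two results we quote and proves these two lemmas. Section~\ref{sec_upper} proves Theorems~\ref{main1} and~\ref{main2}. Section~\ref{sec_remark}, which those proofs do not use, treats the two ends of the range of $m$.

\section{Preliminaries}\label{sec_pre}

We write $Z(f)$ for the real zero set of a polynomial $f$, and call the connected components of $\mathbb{R}^3\setminus Z(f)$ \textit{cells}. If $\deg f\leq D$, then a line either lies in $Z(f)$ or meets it in at most $D$ points, so it meets at most $D+1$ cells.

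\begin{lemma}[Polynomial partitioning \cite{GK}; see Theorem~10.3 in \cite{Guth}]\label{polypar}
There is an absolute constant $C\geq1$ such that, for every finite $P\subset\mathbb{R}^3$ and every real $D>0$, some nonzero polynomial of degree at most $D$ has at most $C|P|/D^3$ points of $P$ in each of its cells.
\end{lemma}

\noindent The usual statement has $D$ a positive integer. For real $D\geq1$ apply it to $\lfloor D\rfloor\geq D/2$, and for $D<1$ take the constant polynomial $1$.

\begin{lemma}[Graph removal lemma; see \cite{CF} or Section~2.6 of \cite{Zhao}]\label{removal}
For every $k\geq3$ and $\beta>0$ there is an $\alpha\in(0,1)$ such that every $N$-vertex graph with at least $\beta N^2$ edge-disjoint copies of $K_k$ has at least $\alpha N^k$ copies of $K_k$.
\end{lemma}

Let $(P,L)$ be an arrangement in $\mathbb{R}^3$, let $s>0$ be real, and let $F$ be a line or a plane. A point of $P$ is \textit{heavy in $F$} if it lies on more than $s$ lines of $L$ contained in $F$. We say that $(P,L)$ is \textit{$s$-spread} if every plane has at most $s$ heavy points. The same then holds for every line, since it lies in a plane. Deleting points or lines keeps an arrangement $s$-spread. The following standard count shows that a bound on coplanar lines implies this property.

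\begin{lemma}\label{heavy}
A plane that contains at most $s^2/2$ lines of $L$ has at most $s$ heavy points.
\end{lemma}
\begin{proof}
Suppose $p_1,\dots,p_j$ are heavy in the plane, where $j=\lfloor s\rfloor+1$. At least $j$ lines of $L$ in the plane pass through $p_i$, and at least $j-i+1$ of them miss $p_1,\dots,p_{i-1}$. This gives $j+(j-1)+\dots+1>s^2/2$ distinct lines.
\end{proof}

The next lemma takes the place of Proposition~2.4 in \cite{SZ}. Its proof begins with the minimal-degree argument that Kaplan, Sharir, and Shustin \cite{KSS} and Quilodr\'an \cite{Q} used for the joints problem, in the form applied to rich lines by Dvir and Gopi \cite{DG} and by Hablicsek and Scherr \cite{HS}. For another elementary treatment of lines on a partitioning surface, see Sharir and Solomon \cite{SS}.

\begin{lemma}\label{surface}
Let $D,s>0$. If $(P,L)$ is $s$-spread and a nonzero polynomial of degree at most $D$ vanishes on $P$, then
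\begin{equation*}
|I(P,L)|\leq D|L|+(D+s)|P|.
\end{equation*}
\end{lemma}
\begin{proof}
Take a counterexample with $|P|+|L|$ minimal. Then $P\neq\emptyset$, every line contains more than $D$ points, and every point lies on more than $D+s$ lines, since otherwise we could delete the offending line or point. Let $g$ be a nonzero polynomial of least degree vanishing on $P$. As $\deg g\leq D$, it vanishes on every line of $L$. Some partial derivative of $g$ is a nonzero polynomial of smaller degree, so $\nabla g(p)\neq0$ for some $p\in P$.

The lines of $L$ through $p$ all lie in the tangent plane $\pi$ of $Z(g)$ at $p$. There are more than $D$ of them, so $g$ vanishes identically on $\pi$. Hence $g=\lambda h$, where $\lambda$ is a linear polynomial defining $\pi$ and $\deg h\leq D-1$. Also $h(p)\neq0$, because $\nabla g(p)=h(p)\nabla\lambda$.

Every $q\in P$ with $h(q)\neq0$ is heavy in $\pi$: each line of $L$ through $q$ lies in $Z(g)$ but not in $Z(h)$, and therefore lies in $\pi$. Now a line of $L$ through $p$ contains more than $D$ points of $P$ and at most $D-1$ zeros of $h$, so it contains such a point $q$ other than $p$. There are more than $s$ lines through $p$, so $\pi$ has more than $s$ heavy points, a contradiction.
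\end{proof}

\section{Proofs of Theorem~\ref{main1} and Theorem~\ref{main2}}\label{sec_upper}

Both theorems follow from a counting statement, which corresponds to Theorem~3.1 in \cite{SZ}.

\begin{theorem}\label{main}
For every integer $k\geq4$ and every $c>0$ there are $\eta,\gamma>0$ with the following property. Let $(P,L)$ be an arrangement of $m$ points and $n$ lines in $\mathbb{R}^3$ with $1\leq m\leq n$, and put $r=m^{-1/2}n^{3/4}$. Suppose that
\begin{equation*}
|I(P,L)|>cm^{1/2}n^{3/4}+(k-1)n
\end{equation*}
and that $(P,L)$ is $s$-spread for some $0<s\leq\eta r$. Then $(P,L)$ has at least $\gamma r^k$ $k$-cliques in general position.
\end{theorem}

\noindent By Lemma~\ref{heavy}, the spread hypothesis holds whenever each plane contains at most $\frac12\eta^2m^{-1}n^{3/2}$ lines of $L$. This is the hypothesis used in \cite{SZ}.

\begin{proof}
Put $\epsilon=c/(2k+2)$, let $\alpha$ be given by Lemma~\ref{removal} for $\beta=\epsilon^4/C$, and put $\eta=\alpha\epsilon/(2k)$. Let $f$ be given by Lemma~\ref{polypar} for $D=\epsilon m^{1/2}n^{-1/4}$. Note that $rm=m^{1/2}n^{3/4}$ and $Dn=\epsilon rm$, and that each cell has at most $Cm/D^3=Cr/\epsilon^3$ points of $P$. Since $m\leq n$ and $s\leq\epsilon r$, Lemma~\ref{surface} gives
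\begin{equation*}
|I(P\cap Z(f),L)|\leq Dn+(D+s)m\leq3\epsilon rm.
\end{equation*}

We first find a good cell. For each line $\ell\in L$ and each cell $O$, split $P\cap\ell\cap O$ into disjoint sets of size $k$, called \textit{blocks}, and a remainder of at most $k-1$ points. The remainders account for at most $(k-1)(D+1)n=(k-1)\epsilon rm+(k-1)n$ incidences. So the blocks account for more than $(c-3\epsilon-(k-1)\epsilon)rm=k\epsilon rm$ incidences, and there are more than $\epsilon rm$ blocks. Hence, for some cell $O$, the set $V=P\cap O$ contains more than $\epsilon rN$ blocks, where $N=|V|$.

Let $G$ be the graph on $V$ in which two points are adjacent if they lie in a common block. Every clique of $G$ is a clique of $(P,L)$. Two blocks share at most one point, so they form edge-disjoint copies of $K_k$. In particular $\epsilon rN<N^2$, and thus
\begin{equation}\label{eq_size}
\epsilon r<N\leq Cr/\epsilon^3.
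\end{equation}
The number of blocks in $V$ therefore exceeds $\epsilon rN\geq\beta N^2$. By Lemma~\ref{removal}, $G$ has at least $\alpha N^k$ $k$-cliques.

Next we count the coplanar $4$-cliques of $G$. Given one, let $F$ be the line or plane that it spans. Label its points $p_1,p_2,p_3,p_4$ so that $p_1$ is not heavy in $F$ unless all four points are, and so that $p_1,p_2,p_3$ span $F$. There are at most $N^3$ choices for $(p_1,p_2,p_3)$, and each determines $F$. If $p_1$ is heavy in $F$, then $p_4$ is one of the at most $s$ heavy points of $F$. If not, then $p_4$ is a neighbor of $p_1$ on one of at most $s$ lines, and $p_1$ has at most $k-1$ neighbors on each line because the blocks on a line are disjoint. So $G$ has at most $ksN^3$ coplanar $4$-cliques.

By \eqref{eq_size}, we have $ks\leq\alpha\epsilon r/2<\alpha N/2$. Hence at most $ksN^3\cdot N^{k-4}<\alpha N^k/2$ of the $k$-cliques of $G$ contain four coplanar points. At least $\alpha N^k/2>\alpha(\epsilon r)^k/2$ are in general position, and we may take $\gamma=\alpha\epsilon^k/2$.
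\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Put $c'=c-(k-1)/\sqrt A>0$. From $m\geq An^{1/2}$ we get $n\leq m^{1/2}n^{3/4}/\sqrt A$, so there are more than $c'm^{1/2}n^{3/4}+(k-1)n$ incidences. Take $\eta=\eta(k,c')$ from Theorem~\ref{main} and put $\delta=\min\{1,\eta^2/2\}$. If $m\leq\delta n$, then each plane contains at most $\sqrt n\leq\frac12\eta^2m^{-1}n^{3/2}$ lines of $L$. So Theorem~\ref{main} applies, and the number of $k$-cliques in general position is positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Fix $c>0$ and suppose that $|P_t(L)|>c^2n^{3/2}/t^2$. Choose $m=\lfloor c^2n^{3/2}/t^2\rfloor+1$ points of $P_t(L)$. They have at least $tm>cm^{1/2}n^{3/4}$ incidences with $L$, and
\begin{equation*}
c^2n^{1/2}\log^2n\leq m\leq c^2n/\log^2n+1.
\end{equation*}
For large $n$, Theorem~\ref{main1} with $A=k^2/c^2$ gives a $k$-clique in general position, a contradiction.
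\end{proof}

\section{Remarks}\label{sec_remark}

\noindent 1. Theorem~\ref{main1} fails for every $A$ with $k^3\leq A<(k-1)^2/c^2$, even for large $n$. To see this, we take a slab of the grid example in Section~4 of \cite{SZ}. Write $[q]=\{1,\dots,q\}$, let $P=[k-1]\times[kq]\times[kq]$, and let $L$ consist of the $n=q^4$ lines
\begin{equation*}
y=a_1x+b_1,\quad z=a_2x+b_2,\qquad a_1,a_2,b_1,b_2\in[q].
\end{equation*}
A plane $ux+vy+wz=e$ contains such a line exactly when $u+va_1+wa_2=0$ and $vb_1+wb_2=e$. This forces $(v,w)\neq(0,0)$, so each equation has at most $q$ solutions and the plane contains at most $\sqrt n$ lines. Points with the same $x$-coordinate are never joined, so there is no $k$-clique of any kind. Since $|P|\leq k^3\sqrt n$, we can add points lying on no line to reach $m=\lceil A\sqrt n\rceil$. Each line contains $k-1$ points, so for large $q$ there are $(k-1)n>cm^{1/2}n^{3/4}$ incidences.

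\medskip

\noindent 2. The case $m=n$ is treated in Section~5 of \cite{SZ} only under the stronger assumption that each plane contains at most $\delta\sqrt n$ lines. Since Theorem~\ref{main} asks only that the arrangement be spread, we can remove this restriction by using the Szemer\'edi--Trotter theorem.

\begin{proposition}
If $n$ is large in terms of $k$, $c$ and $A$, then Theorem~\ref{main1} holds with $m\leq n$ in place of $m\leq\delta n$.
\end{proposition}
\begin{proof}
By Theorem~\ref{main1} we may assume that $m>\delta n$. Take $\eta=\eta(k,c/2)$ from Theorem~\ref{main} and put $s=\eta n^{1/4}$. Implied constants below may depend on $\eta$. We use a standard equivalent form of \eqref{eq_st}: for $t\geq2$ and any $M$ points in a plane, $O(M^2/t^3+M/t)$ lines contain at least $t$ of them, and the same holds with points and lines exchanged.

Call a plane \textit{rich} if it contains more than $s^2/2$ lines of $L$. Intersecting with a generic plane turns the lines of $L$ into distinct points and the rich planes into distinct lines. So there are $O(n^2/s^6+n/s^2)=O(n^{1/2})$ rich planes. Each contains at most $\sqrt n$ lines of $L$, and hence has $O(n/s^3+n^{1/2}/s)=O(n^{1/4})$ heavy points. Delete these $O(n^{3/4})$ points from $P$. By Lemma~\ref{heavy}, what remains is $s$-spread.

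By \eqref{eq_st}, we have lost $O(n^{7/6})$ incidences, whereas $m^{1/2}n^{3/4}>\delta^{1/2}n^{5/4}$. For large $n$, more than $\frac c2m^{1/2}n^{3/4}+(k-1)n$ incidences remain. If $m'$ points remain, then $m'\leq m\leq n$ and $s\leq\eta(m')^{-1/2}n^{3/4}$, so Theorem~\ref{main} applies.
\end{proof}

\end{document}
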